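# On the existence of rational recursion operators for integrable lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Habibullin and Khakimova showed that a weakly nonlocal recursion operator of a lattice is a ratio $L_1^{-1}L_2$ of two difference operators solving one linear equation. Their method assumes that a recursion operator exists and that it is weakly nonlocal. We obtain this representation without either assumption. Every autonomous scalar lattice of any order which has symmetries of arbitrarily high order is proved to have a recursion operator $L_1^{-1}L_2$ of positive order. In this generality only a formal series was known to exist. The operator is Nijenhuis, is common to the whole commuting hierarchy, and produces a Lax pair. The Volterra and Bogoyavlensky lattices serve as examples. The latter show that weak nonlocality cannot be achieved in general.

## 1. Introduction

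Consider a scalar lattice

$$\frac{du_n}{dt}=f(u_{n+k},u_{n+k-1},\dots,u_{n-k'}),\qquad k\ge1,\quad k'\ge0. \tag{1}$$

We suppose that $f$ does depend on $u_{n+k}$, and also on $u_{n-k'}$ if $k'>0$. In the symmetry approach the lattice is called integrable if it has symmetries of arbitrarily high order. A recursion operator is a solution of

$$D_tR=[F,R], \tag{2}$$

where $F$ is the linearization of $f$.

Habibullin and Khakimova [1] start from the assumption that (2) has a weakly nonlocal solution

$$R=R_0+\sum_{\alpha=1}^m g^{(\alpha)}(T-1)^{-1}h^{(\alpha)}. \tag{3}$$

Here $T$ is the shift and $R_0$ is a difference operator. They prove that $R=L_1^{-1}L_2$ with difference operators $L_1,L_2$, and they compute $L_2$ from the equations

$$D_tL_j=AL_j-L_jF,\qquad j=1,2. \tag{4}$$

This also gives the Lax pair

$$L_2\psi=\lambda L_1\psi,\qquad \psi_t=F\psi. \tag{5}$$

The general existence results known to us concern formal series. Following the work of Levi and Yamilov [2, 3], Adler [4] proved that integrability yields a solution of (2) which is an infinite series in $T^{-1}$. Mikhailov, Novikov and Wang [5] obtained a quasi-local formal recursion operator in the perturbative setting.

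Rational solutions, that is, ratios of difference operators, have been found equation by equation. Many are collected in [6]. For the Bogoyavlensky lattices [7], the Adler–Postnikov lattice [8] and a discrete Kaup–Kupershmidt equation [9], they were derived from known Lax pairs. The general theory of Carpentier, Mikhailov and Wang [8] starts from a given rational operator. For differential equations, Carpentier [10] conjectured that every commuting hierarchy has a rational recursion operator which is a ratio of a preHamiltonian (in his terminology, integrable) pair.

Theorem 1 below says that integrability of (1) alone implies (4) and (5). No polynomiality, homogeneity, constant solution, conservation law or Hamiltonian structure is assumed. The theorem establishes the lattice counterpart of Carpentier's conjecture, with the Nijenhuis property in place of his stronger requirement on the pair.

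**Remark.** We treat autonomous scalar lattices. The partial differential equations and the non-autonomous example of [1] are not covered. We do not bound the order of $R$, and we do not claim that $R$ sends every local symmetry to a local one.

In §2 we state the theorem, attach invariant connections to an arbitrary lattice, and determine how the higher symmetries restrict them. In §3 we deduce a spectral problem of finite order and extract $L_1$, $L_2$ and $R$ from it. Examples are considered in §4.

## 2. Recursion operators for lattices of arbitrary order

### 2.1. Notation and the existence theorem

Let $K\supset\mathbb C(u_j:j\in\mathbb Z)$ be a field with commuting $\mathbb C$-linear derivations $\partial_j$ extending $\partial/\partial u_j$. Let $T$ be a $\mathbb C$-linear automorphism of $K$ with $Tu_j=u_{j+1}$ and $T\partial_j=\partial_{j+1}T$. We require that each element is annihilated by all but finitely many $\partial_j$, and that only complex numbers are annihilated by all of them. Rational functions, algebraic functions, and meromorphic functions on finite powers of a domain in $\mathbb C$ are examples. Note that $T^ma=a$ with $m\neq0$ implies $a\in\mathbb C$.

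For $g\in K$ put

$$D_g=\sum_j T^j(g)\partial_j,\qquad G=g_*=\sum_j\partial_j(g)T^j,$$

and write $D_t=D_f$, $F=f_*$ for $f=f(u_k,\dots,u_{-k'})\in K$. The function $g$ is a *symmetry* if $D_tg=D_gf$.

We identify a series $\Lambda=\sum_{j\le N}a_jT^j\in K((T^{-1}))$ with the matrix $\Lambda_{n,n+j}=T^n(a_j)$. For any $\mathbb Z\times\mathbb Z$ matrix $Y$ over $K$ set

$$\operatorname{ord}Y=\sup\{j-n: Y_{nj}\ne0\},\qquad \mathcal L_gY=D_gY-[G,Y].$$

The order of $g$ is $\operatorname{ord}G$. The leading monomials of $F$ and $G$ are denoted by $F_0$ and $G_0$. Difference operators are finite sums $\sum a_jT^j$. Their ratios form a skew subfield $K(T)$ of $K((T^{-1}))$, see [8, §2.2].

A *formal recursion operator* is a series $\Lambda$ with $\mathcal L_f\Lambda=0$. Its leading monomial commutes with $F_0$, so it is determined by its order up to a constant factor. Hence, if a nonconstant formal recursion operator exists, all of them form a field $\mathbb C((\Lambda_0^{-1}))$, where $\Lambda_0$ has the least positive order.

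A series $R$ is *Nijenhuis* if the finite sums

$$\sum_l\big(R_{li}\,\partial_lR_{nj}-R_{nl}\,\partial_iR_{lj}\big) \tag{6}$$

are symmetric in $i,j$.

**Theorem 1.** *Let the lattice (1) have symmetries of arbitrarily high order. Then there are difference operators $L_1\ne0$, $L_2$ and $A$ over $K$ which satisfy (4), with $\operatorname{ord}L_2>\operatorname{ord}L_1$. The ratio $R=L_1^{-1}L_2$ is a recursion operator of positive order. Moreover:*

*(a) $R$ is Nijenhuis.*

*(b) If $\mathcal W$ is a set of pairwise commuting symmetries containing elements of arbitrarily high order, then $\mathcal L_gR=0$ for all $g\in\mathcal W$.*

*(c) The equations (5) are compatible. When the first of them is written as a first order system, no gauge transformation with entries in $K((\lambda^{-1}))$ makes it independent of $\lambda$.*

The proof is completed in §3.3.

### 2.2. Invariant connections of a lattice

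Integrability is not used in this subsection. We work with arrays $Y=(Y^n_{ij})$ over $K$, where $n,i,j\in\mathbb Z$. The symbol $Y_i$ denotes the matrix with row index $n$ and column index $j$. The symbol $Y^n$ denotes the matrix with row index $i$ and column index $j$. Their common row is $Y^n_i$.

The *support* of $Y$ is the set of points $(a,b)=(i-n,j-n)$ with $Y^n_{ij}\neq0$. An array is *autonomous* if $TY^n_{ij}=Y^{n+1}_{i+1,j+1}$. The Lie derivative of an array is

$$(\mathcal L_gY)^n_{ij}=D_gY^n_{ij}-\sum_mG_{nm}Y^m_{ij}+\sum_mY^n_{mj}G_{mi}+\sum_mY^n_{im}G_{mj}. \tag{7}$$

Let $g''$ be the array $\partial_i\partial_jT^n(g)$. If $g$ is a symmetry, then $[D_t,D_g]=0$, and differentiating $D_tg=D_gf$ once and twice gives

$$\mathcal L_fG=D_gF,\qquad [\mathcal L_f,\mathcal L_g]=0,\qquad \mathcal L_fg''=\mathcal L_gf''. \tag{8}$$

**Lemma 1.** *There are autonomous arrays $C,H,X$ and a number $c$ with the following properties.*

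*(i) $\mathcal L_gC=g''$ and $\mathcal L_gH=\mathcal L_gX=0$ for every symmetry $g$, including $g=f$.*

*(ii) $C^n_{ij}=C^n_{ji}$. The array $C$ is supported in $a\le0,\ b\le0$, and $H$ is supported in $b\le0$. Both $C-H$ and $X$ are supported in $k'b-ka\le c$.*

*(iii) $C^n_i=H^n_i+X^n_i$ for $i<n$. If $k'=0$, then $X=0$.*

**Proof.** By (7), $\mathcal L_f$ is a sum of maps which translate the support by the vectors $(s,s)$, $(s,0)$, $(0,s)$ with $-k'\le s\le k$. Consider the following three of these vectors, each with a pointed cone. The third is used only when $k'>0$.

$$\begin{aligned}
v_1&=(k,k), & Q_1&=\{a\le0,\ b\le0\},\\
v_2&=(0,k), & Q_2&=\{b\le0,\ k'b\le ka\},\\
v_3&=(-k',0), & Q_3&=\{a\ge0,\ k'b\le ka\}.
\end{aligned}$$

For each $\nu$, all the translation vectors lie in $v_\nu+Q_\nu$. The summand corresponding to $v_\nu$ is invertible, since it shifts one index and multiplies the entries by nonzero functions.

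Thus $\mathcal L_f$ is this summand composed with a map $1+U$, where $U$ is a finite sum of maps translating supports by nonzero vectors of $Q_\nu$. On arrays supported in a translate of $Q_\nu$, the series $\sum(-U)^m$ is finite in each entry. So $\mathcal L_f$ is bijective on the space of all such arrays.

Let $C^{(\nu)}$ be the solution of $\mathcal L_fC^{(\nu)}=f''$ in this space. Its support lies in $[-k',k]^2-v_\nu+Q_\nu$. By uniqueness it is autonomous, and $C^{(1)}$ is symmetric. By (8), the array $\mathcal L_gC^{(\nu)}-g''$ is annihilated by $\mathcal L_f$, so it is zero.

If $k'=0$, put $C^{(3)}=C^{(2)}$. In both cases $C^{(3)}$ is supported in $a\ge0$. The arrays

$$C=C^{(1)},\qquad H=C^{(1)}-C^{(2)},\qquad X=C^{(2)}-C^{(3)}$$

have all the stated properties. ∎

Near a constant solution with dispersion law $\omega$, inverting $\mathcal L_f$ amounts to dividing by $\omega(x)+\omega(y)-\omega(xy)$, as in the symbolic method [5]. The arrays $C^{(\nu)}$ correspond to the expansions at three vertices of the Newton polygon of this denominator.

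**Lemma 2.** *Let $\{Y_\alpha\}$ be a family of matrices whose orders are bounded above. Suppose that each $\mathcal L_fY_\alpha$ is a finite $K$-linear combination of members of the family, and that each diagonal of each $Y_\alpha$ vanishes on a half-line. Then all $Y_\alpha$ are zero.*

**Proof.** Otherwise take a member $Y$ of the largest order $m$. Then $\operatorname{ord}[F,Y]\le m$, so

$$F_{n,n+k}Y_{n+k,n+k+m}=Y_{n,n+m}F_{n+m,n+m+k}.$$

The top diagonal of $Y$ is therefore nonzero along a whole residue class modulo $k$, a contradiction. ∎

Let $V$ be the space of rows $v=\sum v_j\,du_j$ over $K$ with $v_j=0$ for large $j$. The largest $j$ with $v_j\neq0$ is denoted by $\operatorname{ord}v$. Matrices of finite order act on $V$ from the right. With $D_t$ and $\partial_i$ acting on the entries, put

$$Tv=\sum T(v_j)\,du_{j+1},\qquad \mathcal Dv=D_tv+vF,\qquad \nabla_iv=\partial_iv+vC_i. \tag{9}$$

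The commutator of $\mathcal D$ with multiplication by a matrix $Y$ is multiplication by $\mathcal L_fY$. Since $[D_t,\partial_i]=-\sum_mF_{mi}\partial_m$, the equation $\mathcal L_fC=f''$ is equivalent to

$$[\mathcal D,\nabla_i]=-\sum_mF_{mi}\nabla_m. \tag{10}$$

We also have $T\nabla_i=\nabla_{i+1}T$ and $\nabla_idu_n=C^n_i$. In particular $\nabla_idu_n=0$ for $i>n$.

**Lemma 3.** *The operators $\nabla_i$ commute with each other. Every formal recursion operator $\Lambda$ satisfies*

$$\partial_i\Lambda=[C_i,\Lambda],\qquad [H_i,\Lambda]=0. \tag{11}$$

*In particular, multiplication by $\Lambda$ commutes with every $\nabla_i$.*

**Proof.** The commutator $[\nabla_i,\nabla_l]$ is multiplication by $\partial_iC_l-\partial_lC_i+[C_l,C_i]$. This matrix has order at most $0$, and its rows with $n<\min(i,l)$ vanish. By (10) and the equality $\partial_lF_{mi}=\partial_iF_{ml}$, these matrices satisfy the hypotheses of Lemma 2. Hence they are zero.

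The commutator of $\nabla_i$ with multiplication by $\Lambda$ is multiplication by $Y_i=\partial_i\Lambda-[C_i,\Lambda]$. By (10), $\mathcal L_fY_i=-\sum_mF_{mi}Y_m$. Each diagonal of $Y_i$ vanishes for $n\ll0$, so $Y_i=0$.

The same argument applies with $C-H$ in place of $C$. This time each diagonal vanishes for $n\gg0$, by Lemma 1(ii). Subtracting the two results gives $[H_i,\Lambda]=0$. ∎

### 2.3. Consequences of the higher symmetries

Let $\dagger$ denote transposition, and put

$$\bar F=-F^\dagger,\qquad \bar G=-G^\dagger,\qquad \bar{\mathcal L}M=D_tM-[\bar F,M].$$

Transposing the first identity in (8) gives $\bar{\mathcal L}\bar G=-D_g\bar F$. When $k'>0$ we write $\kappa=k/k'$.

**Lemma 4.** *If (1) has symmetries of arbitrarily high order, then it has a formal recursion operator $L$ of order $k$. If $X\neq0$, one can choose $L$ together with a series $M\in K((T^{-1}))$ of order $k'$ so that*

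$$\bar{\mathcal L}M=0,\qquad MX^n=X^nL\quad\text{for all }n. \tag{12}$$

The first assertion and the idea of extracting a root are due to Adler [4]. We give the construction because it is needed for the new relation (12).

**Proof.** *Step 1: an approximate root.* Let $g$ be a symmetry of order $N\ge1$, and write $k/N=k_1/N_1$ in lowest terms. By (8), $F_0$ and $G_0$ commute. So $F_0^{N_1}G_0^{-k_1}$ is a function commuting with $F_0$, that is, a constant. Rescale $g$ to make this constant $1$. If $\alpha k_1+\beta N_1=1$, the monomial $\ell=F_0^\alpha G_0^\beta$ satisfies $\ell^{k_1}=F_0$ and $\ell^{N_1}=G_0$.

Put $\delta(\Lambda)=\mathcal L_f(\Lambda)\Lambda^{-1}$. Then

$$\delta(\Lambda_1\Lambda_2)=\delta(\Lambda_1)+\Lambda_1\delta(\Lambda_2)\Lambda_1^{-1},\qquad \operatorname{ord}\delta(G)\le k-N.$$

We construct $\Lambda=\ell+\cdots$ such that

$$\operatorname{ord}\delta(\Lambda)\le k-N,\qquad \operatorname{ord}(\Lambda^{N_1}-G)\le0. \tag{13}$$

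Suppose that

$$\delta(\Lambda)=\eta F_0+\cdots,\qquad G=(1+\xi+\cdots)\Lambda^{N_1},$$

where $\xi,\eta\in KT^{-r}$ and the dots are terms of lower order. This holds for $r=1$ with $\Lambda=\ell$.

Let $\theta$ be conjugation by $\ell$, and let $\Sigma(\theta)=1+\theta+\dots+\theta^{N_1-1}$. If $r<N$, the term of order $k-r$ in $\delta(G)$ vanishes. This means

$$(\theta^{k_1}-1)\xi=\Sigma(\theta)\eta.$$

The polynomials $\Sigma$ and $\theta^{k_1}-1$ are coprime, so $\pi_1\Sigma+\pi_2(\theta^{k_1}-1)=1$ for some polynomials $\pi_1,\pi_2$. The monomial $\zeta=\pi_1(\theta)\xi+\pi_2(\theta)\eta$ then satisfies $\Sigma(\theta)\zeta=\xi$ and $(\theta^{k_1}-1)\zeta=\eta$. Replacing $\Lambda$ by $(1+\zeta)\Lambda$ increases $r$ by one. At $r=N$ we obtain (13).

*Step 2: the array $X$.* Let $X\ne0$, so that $k'>0$. Define the weight $\operatorname{wt}Y$ as the maximum of $b-\kappa a$ on the support of $Y$. The entries where it is attained form the *top part* of $Y$. Put $w=\operatorname{wt}X$.

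For nonzero series $P,Q$, the array $PYQ$ with matrices $PY^nQ$ has weight $\operatorname{wt}Y+\kappa\operatorname{ord}P+\operatorname{ord}Q$. Its top part is the top part of $Y$ multiplied by the two leading monomials.

The equation $\mathcal L_gX=0$ reads

$$\bar GX^n-X^nG=D_gX^n-\sum_mG_{nm}X^m.$$

Let $N'=\max(0,\operatorname{ord}\bar G)$. The weight of the right side is at most

$$w+\max\{0,(1-\kappa)N,(\kappa-1)N'\}<w+\max\{N,\kappa N'\}.$$

The top parts on the left must therefore cancel. Hence $N=\kappa N'$, and

$$\operatorname{wt}(\bar GX-XG)\le w+N-\varepsilon N,\qquad \varepsilon=\min(\kappa,1/\kappa). \tag{14}$$

The same holds for $g=f$. So the top part $x$ of $X$ satisfies $\bar G_0x=xG_0$ and $\bar F_0x=xF_0$, where $\bar G_0,\bar F_0$ are the leading monomials of $\bar G,\bar F$.

It follows that the constant $\bar F_0^{N_1}\bar G_0^{-k_1}$ also equals $1$. Since $k'/N'=k_1/N_1$, Step 1 applies to $\bar F,\bar G$. It gives $\bar\Lambda=\bar\ell+\cdots$ with $\bar\ell^{k_1}=\bar F_0$, satisfying the analogue of (13) with $k',N'$.

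Put $Y=\bar\Lambda X\Lambda^{-1}-X$. By (13), its analogue and (14),

$$\operatorname{wt}\mathcal L_fY=\operatorname{wt}\big(\bar{\mathcal L}(\bar\Lambda)X\Lambda^{-1}+\bar\Lambda X\mathcal L_f(\Lambda^{-1})\big)\le w+k-N,$$

$$\operatorname{wt}\sum_{s=0}^{N_1-1}\bar\Lambda^sY\Lambda^{-s}=\operatorname{wt}\big(\bar\Lambda^{N_1}X\Lambda^{-N_1}-X\big)\le w-\varepsilon N.$$

Suppose $\operatorname{wt}Y>w-\varepsilon N$. Let $y$ be the top part of $Y$, and write $\theta y=\bar\ell y\ell^{-1}$. The first estimate gives $\bar F_0y=yF_0$, that is, $\theta^{k_1}y=y$. The second gives $\Sigma(\theta)y=0$. By coprimality $y=0$, which is absurd. Thus $\operatorname{wt}Y\le w-\varepsilon N$, and

$$\operatorname{wt}(\bar\Lambda^{k_1}X-X\Lambda^{k_1})\le w+k-\varepsilon N.$$

*Step 3: passage to the limit.* Let $\mathcal U_s$ be the set of pairs $(L,M)$ with leading monomials $F_0,\bar F_0$ such that

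$$\operatorname{ord}\mathcal L_fL\le-s,\qquad \operatorname{ord}\bar{\mathcal L}M\le-s,\qquad \operatorname{wt}(MX-XL)\le-s.$$

If $X=0$, omit $M$. These sets form a decreasing sequence of affine spaces over $\mathbb C$. Each of them contains $(\Lambda^{k_1},\bar\Lambda^{k_1})$ once $N$ is large enough.

Let $\mathcal U_{s,\sigma}$ be the image of $\mathcal U_s$ under truncation to the first $\sigma$ coefficients. For fixed $\sigma$ and large $s$, each of these coefficients is determined by the preceding ones up to at most one constant. So $\mathcal U_{s,\sigma}$ is finite dimensional, and it stabilizes to a nonempty space $\mathcal U_{\infty,\sigma}$ as $s\to\infty$.

The truncation maps $\mathcal U_{\infty,\sigma+1}\to\mathcal U_{\infty,\sigma}$ are onto. Hence every element of $\mathcal U_{\infty,\sigma}$ extends to a pair satisfying the equations exactly. ∎

The last step and (13) also give a fact which we shall use for Theorem 1(b).

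$(*)$ *For every $\sigma$ and every symmetry $g$ of sufficiently high order, $G^k$ has the same first $\sigma$ coefficients as some formal recursion operator.*

## 3. From the formal series to the operators $L_1$, $L_2$ and $R$

### 3.1. A spectral problem of finite order

Fix $L$, and $M$ if $X\ne0$, as in Lemma 4. Let $\mathbb K=K((\lambda^{-1}))$, with $\operatorname{ord}\lambda=k$. The operators $T$, $D_t$, $\partial_i$ act on $\mathbb K$ coefficientwise.

The rule $\lambda v=vL$ makes $V$ a vector space over $\mathbb K$. It has the basis $du_0,\dots,du_{k-1}$, because the rows $\lambda^sdu_m$ with $0\le m<k$ have each integer as their order exactly once. On $V$ the map $T$ is semilinear, and $\mathcal D$ and $\nabla_i$ obey the Leibniz rule over $\mathbb K$. Multiplication by $H_i$ is $\mathbb K$-linear, by Lemma 3.

Any $k+1$ of the rows $du_n$ are linearly dependent over $\mathbb K$. However, the coefficients of such a relation may involve infinitely many variables $u_j$. The main step is to find a longer relation involving only finitely many.

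**Theorem 2.** *There is a relation*

$$\sum_{n=0}^rp_n\,du_n=0,\qquad p_n\in\mathbb K,\quad p_r=1, \tag{15}$$

*such that $\partial_ip_n=0$ for all $i\notin[0,r]$. If $k=k'$, one can take $r\le k(k+1)(k+2)/2$.*

**Proof.** *Step 1: an auxiliary space.* If $X=0$, put $\mathcal E=0$. Otherwise let $\mathcal E$ be the space of sequences $\xi=(\xi_i)_{i\in\mathbb Z}$ in $\mathbb K$ such that $\operatorname{ord}\xi_i-\kappa i$ is bounded above and $M\xi=\lambda\xi$. By (12), this space is stable under

$$(T\xi)_{i+1}=T(\xi_i),\qquad \mathcal D\xi=D_t\xi-\bar F\xi.$$

Also by (12), the sequence $i\mapsto X^n_i$ belongs to $V\otimes\mathcal E$ for each $n$. Tensor products in this proof are over $\mathbb K$.

Let $\xi\in\mathcal E$ be nonzero. Comparing orders in

$$M_{i,i+k'}\xi_{i+k'}+\sum_{l<i+k'}M_{il}\xi_l=\lambda\xi_i$$

shows that the maximum of $\operatorname{ord}\xi_i-\kappa i$ is attained at $i$ if and only if it is attained at $i+k'$. So $\xi$ cannot vanish at $k'$ consecutive places. Hence $\dim\mathcal E\le k'$, and an element of $\mathcal E$ is determined by its restriction to any half-line.

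*Step 2: relations which survive differentiation.* Let $\mathcal P$ be the space of difference operators $P=\sum p_nT^n$ over $\mathbb K$. On it $T$ acts by left multiplication, and we put $\mathcal DP=D_tP+PF$. Let $\mu(P)$ be the least $n$ with $p_n\ne0$.

For a tuple $I=(i_1,\dots,i_s)$ of length $|I|=s\ge0$, put

$$\nabla_I=\nabla_{i_1}\cdots\nabla_{i_s},\qquad \beta_I(P)=\sum_np_n\nabla_Idu_n\in V,$$

and define $\partial_I$ in the same way as $\nabla_I$. We write $I<m$ if all entries of $I$ are less than $m$. By Lemma 3, $\beta_I$ is symmetric in the entries of $I$. We have $T\beta_I(P)=\beta_{I+1}(TP)$ and

$$\nabla_i\beta_I(P)=\beta_I(\partial_iP)+\beta_{iI}(P). \tag{16}$$

From (10) we obtain

$$\beta_I(\mathcal DP)=\mathcal D\beta_I(P)+\sum_{\nu,m}F_{mi_\nu}\beta_{I[i_\nu\to m]}(P)+\cdots. \tag{17}$$

The dots denote a finite combination of the $\beta_{I'}(P)$ with $|I'|<|I|$ and $\max I'\le\max I+k'$.

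Put $J_{-1}=\mathcal P$. Let $J_s$ consist of those $P$ for which there is an $m$ such that $\beta_I(P)=0$ whenever $|I|\le s$ and $I<m$. These are $\mathbb K$-subspaces, stable under $T^{\pm1}$ and $\mathcal D$.

We claim that for $P\in J_{s-1}$ the values $\beta_I(P)$ with $|I|=s$, $I<\mu(P)$, are components of a unique tensor

$$B_s(P)\in V\otimes\mathcal E^{\otimes s}.$$

This is clear for $s=0$. Let $s\geq 1$ and assume the claim for smaller values. Then $B_j(P)=0$ for $j<s$, so $\beta_I(P)=0$ for all $|I|<s$, $I<\mu(P)$.

Take $I'<\mu(P)$ of length $s-1$, and put $Q=\partial_{I'}P=\sum q_nT^n$. Repeated use of (16) gives $\beta_\emptyset(Q)=0$. Together with Lemma 1(iii), it also gives, for $i<\mu(P)$,

$$(-1)^{s-1}\beta_{iI'}(P)=\beta_i(Q)=\beta_\emptyset(Q)H_i+\sum_nq_nX^n_i=\sum_nq_nX^n_i.$$

So, as a function of its first index, $\beta_I(P)$ is the restriction of an element of $V\otimes\mathcal E$. By symmetry this holds for each index. Since $\mathcal E$ is finite dimensional and restriction to a half-line is injective, the claim follows.

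The map $B_s$ is linear, has kernel $J_s$, and takes values in symmetric tensors. It commutes with $T$ and, by (17), with $\mathcal D$. Indeed, it is enough to compare components with very negative indices, and there the dots in (17) vanish. In particular, every $J_s$ has finite codimension in $\mathcal P$.

*Step 3: the chain $J_s$ stops.* If $X=0$, then $J_0=J_1$, and we put $s=1$. Otherwise let $s$ be the least integer with $(s-1)k>k'$. We show that $J_{s-1}=J_s$, using the usual splitting of a difference module by slopes.

On $V\otimes\mathcal E^{\otimes j}$ put $\operatorname{ord}z=\max_I(\operatorname{ord}z_I-\kappa\sum i_\nu)$. Then

$$\operatorname{ord}Tz=\operatorname{ord}z+1-j\kappa,\qquad \operatorname{ord}\mathcal Dz\le\operatorname{ord}z+k. \tag{18}$$

Transfer this order function to $J_{j-1}/J_j$ by $B_j$. Put $U=\mathcal P/J_s$ and $U'=J_{s-1}/J_s$.

For $0\le j<s$, the map $\phi\mapsto T\phi T^{-1}$ on $\operatorname{Hom}_{\mathbb K}(J_{j-1}/J_j,U')$ lowers the induced order by $(s-j)\kappa>0$. This space is finite dimensional over the complete field $\mathbb K$, so a geometric series inverts $\phi\mapsto\phi-T\phi T^{-1}$. The spaces $J_{j-1}/J_j$ are the successive quotients of a filtration of $U/U'$. Hence this map is also bijective on $\operatorname{Hom}_{\mathbb K}(U/U',U')$.

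By surjectivity, any linear projection $U\to U'$ can be corrected to a projection $\Pi$ commuting with $T$. The map $[\mathcal D,\Pi]$ is $\mathbb K$-linear, vanishes on $U'$ and commutes with $T$. By injectivity it is zero.

Since $\mathcal D1=F$, the element $z=\Pi(1)$ satisfies

$$\mathcal Dz=\sum_{j=-k'}^k\partial_j(f)\,T^jz.$$

Suppose $z\ne0$. As $1-s\kappa<0$, the term with $j=-k'$ dominates on the right. Its order is $\operatorname{ord}z+sk-k'>\operatorname{ord}z+k$, contrary to (18). So $z=0$. The powers of $T$ span $U$, so $\Pi=0$ and $U'=0$.

*Step 4: the shortest relation.* Choose a nonzero $P\in J_{s-1}=J_s$ for which the difference between the highest and lowest powers of $T$ is least. Normalize it as $P=\sum_{n=0}^rp_nT^n$ with $p_0\ne0$ and $p_r=1$. By Step 2, $\beta_I(P)=0$ for all $|I|\le s$, $I<0$.

Let $|I|<s$ and $I<0$. Then $\beta_{iI}(P)=0$ for $i<0$. The same holds for $i>r$, because $\nabla_idu_n=0$ for $n\le r$. So (16) gives $\partial_iP\in J_{s-1}$ for $i\notin[0,r]$. Since $\partial_iP$ has no term in $T^r$, minimality forces $\partial_iP=0$. The equality $\beta_\emptyset(P)=0$ is (15).

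If $k=k'$, then $s=3$ and

$$r\le\operatorname{codim}J_2\le k\Big(1+k+\frac{k(k+1)}2\Big)=\frac{k(k+1)(k+2)}2.\qquad ∎$$

By minimality, $(p_0,\dots,p_r)$ spans the solution space of the system

$$\sum_{n=0}^rq_n\nabla_Idu_n=0,\qquad |I|<s,\quad I<0. \tag{19}$$

### 3.2. Separation of the spectral parameter

The $p_n$ are still infinite series in $\lambda^{-1}$. We show that, up to a common factor, they are finite sums of products of a function of $u$ and a series in $\lambda^{-1}$.

**Lemma 5.** *For every $d\ge0$ there is a finite dimensional $K$-subspace $V_0\subset V$ which contains $du_{-d},\dots,du_r$ and is stable under $\nabla_{-d},\dots,\nabla_r$.*

**Proof.** Put $e=d+r$, and consider the sequences $j\mapsto H^n_{ji}$ with $0\le n-i\le e$. Write $du_n=\sum_{m=0}^{k-1}\gamma_{nm}du_m$, where $\gamma_{nm}\in\mathbb K$ and $\operatorname{ord}\gamma_{nm}\le n-m$. Multiplication by $H_j$ is $\mathbb K$-linear, so

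$$H^n_j=\sum_m\gamma_{nm}H^m_j.$$

The entries $H^m_{jl}$ with $l<m-e$ contribute only terms of order less than $n-e$. Hence all our sequences lie in the $K$-span of the finitely many sequences $j\mapsto H^m_{jl}$ with $0\le m<k$ and $0\le m-l\le e$.

Their terms therefore satisfy a common nontrivial linear relation. Since $H$ is autonomous, they satisfy all its shifts:

$$\xi_j=\sum_{l=1}^{\rho}T^j(a_l)\,\xi_{j+l},\qquad j\in\mathbb Z, \tag{20}$$

with fixed $a_l\in K$.

By Lemma 1(ii), for fixed $n,i$ and $j\ll0$ we have $C^n_{ij}=C^n_{ji}=H^n_{ji}$. Choose $j_0<-d-\rho$ so small that for all $j\le j_0$:

- the finitely many rows $C^n_i$ with $-d\le i\le n\le r$ satisfy (20);
- the functions $T^j(a_l)$ do not depend on any $u_i$ with $i\ge-d$.

Let $V_0$ consist of the rows of order at most $r$ which satisfy (20) for all $j\le j_0$. This space is finite dimensional and contains $du_{-d},\dots,du_r$. For $v\in V_0$ and $-d\le i\le r$, every term of

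$$\nabla_iv=\partial_iv+\sum_{n=i}^rv_nC^n_i$$

lies in $V_0$. ∎

We also need the standard Wronskian criterion.

**Lemma 6.** *Let $c_1,\dots,c_m\in K$ be linearly independent over $\mathbb C$. If $a_\alpha\in K$ and $\sum a_\alpha\partial_Ic_\alpha=0$ for all tuples $I$, including the empty one, then all $a_\alpha$ vanish.*

**Proof.** Take a nonzero solution with the fewest nonzero $a_\alpha$, one of them equal to $1$. Then $(\partial_ia_\alpha)$ is a solution with fewer nonzero entries, so it is zero. Thus all $a_\alpha$ are constants, a contradiction. ∎

Let $K_0\subset K$ be the subfield annihilated by all $\partial_i$ with $i\notin[0,r]$.

**Theorem 3.** *There is a nonzero $q\in\mathbb K$ such that all $qp_n$ lie in the algebraic tensor product $K_0\otimes_{\mathbb C}\mathbb C((\lambda^{-1}))$.*

**Proof.** Write (19) in the basis $du_0,\dots,du_{k-1}$, and select $r$ independent scalar equations. Choose $d$ so that all indices in the selected tuples $I$ are at least $-d$. The rows $\nabla_Idu_n$ which occur then lie in the space $V_0$ of Lemma 5.

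Introduce formal variables $y=(y_{-d},\dots,y_r)$ and the Taylor maps

$$\tau(a)=e^{\sum y_i\partial_i}a\quad(a\in\mathbb K),\qquad \tau(v)=e^{\sum y_i\nabla_i}v\quad(v\in V).$$

They satisfy $\tau(av)=\tau(a)\tau(v)$.

Let $\mathcal B\subset\mathbb K[[y]]$ be the ring of finite sums of products $\phi x$ with $\phi\in\mathbb K$ and $x\in K[[y]]$. For $v\in V_0$, all Taylor coefficients of $\tau(v)$ lie in $V_0$. Since $\dim_KV_0<\infty$, the coordinates of $\tau(v)$ in the basis $du_0,\dots,du_{k-1}$ lie in $\mathcal B$.

Apply $\tau$ to the identities $\sum p_n\nabla_Idu_n=0$ and take the selected coordinates. This gives $r$ linear equations over $\mathcal B$ for the $\tau(p_n)$. The determinant $\Delta$ of the columns $n=0,\dots,r-1$ is nonzero, since it is nonzero at $y=0$. By Cramer's rule, $\Delta\tau(p_n)\in\mathcal B$ for all $n$.

Write $\Delta\tau(p_n)=\sum_\alpha\phi_\alpha x_{\alpha n}$, where $x_{\alpha n}\in K[[y]]$ and the finitely many $\phi_\alpha\in\mathbb K$ are linearly independent over $K$. Since $p_r=1$, we have

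$$\tau(p_n)\sum_\alpha\phi_\alpha x_{\alpha r}=\sum_\alpha\phi_\alpha x_{\alpha n},\qquad 0\le n\le r. \tag{21}$$

Compare coefficients of the powers of $\lambda$. By Theorem 2, we obtain a homogeneous linear system for the $x_{\alpha n}$ with coefficients in the subring $\mathcal A\subset K[[y]]$ generated by $K$ and $\tau(K_0)$. It has a nonzero solution in the domain $K[[y]]$, so it has one in $\mathcal A$.

For such a solution put $\Delta_n=\sum\phi_\alpha x_{\alpha n}$. Independence of the $\phi_\alpha$ shows that some $\Delta_n$ is nonzero. Then $\Delta_r\ne0$ by (21).

By Lemma 6, the map $a\otimes c\mapsto a\tau(c)$ identifies $K\otimes_{\mathbb C}K_0$ with $\mathcal A$. Thus

$$(1\otimes p_n)\Delta_r=\Delta_n\quad\text{in }(K\otimes_{\mathbb C}K_0)((\lambda^{-1})),$$

and each $\Delta_n$ is a finite sum of terms $\phi\otimes c$ with $\phi\in\mathbb K$, $c\in K_0$. Choose a $\mathbb C$-linear functional $\chi:K\to\mathbb C$ such that $q=(\chi\otimes1)\Delta_r\neq0$, where $\chi\otimes1$ is applied coefficientwise. Then $qp_n=(\chi\otimes1)\Delta_n$ has the required form. ∎

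### 3.3. Proof of Theorem 1

By Theorem 3,

$$\sum_nqp_nT^n=\sum_\alpha\varphi_\alpha(\lambda)P_\alpha.$$

The sum on the right is finite, the $P_\alpha$ are nonzero difference operators over $K$, and the $\varphi_\alpha\in\mathbb C((\lambda^{-1}))$ are linearly independent over $\mathbb C$. Relation (15) says that row $0$ of the series $\sum P_\alpha\varphi_\alpha(L)$ vanishes. Hence the series itself is zero.

Among all nontrivial relations

$$\sum_\alpha Q_\alpha\,\varphi_\alpha(L)=0,\qquad Q_\alpha\in K(T),$$

take one with the fewest nonzero terms, and normalize one coefficient to $1$. The derivation $\mathcal L_f$ preserves $K(T)$ and annihilates every $\varphi_\alpha(L)$. Applying it gives a shorter relation, so $\mathcal L_fQ_\alpha=0$ for all $\alpha$.

The $Q_\alpha$ cannot all be constants, because the $\varphi_\alpha(L)$ are linearly independent over $\mathbb C$. We have found a nonconstant rational recursion operator. If its order is zero, subtract its leading coefficient, which is a constant. If the order is then negative, take the inverse. This gives a rational recursion operator $R$ of positive order.

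The difference operators $P$ for which $PR$ is a difference operator form a nonzero left ideal. By the Euclidean algorithm it has a generator $L_1$. Put $L_2=L_1R$. Equation (2) gives

$$(D_tL_1+L_1F)R=D_tL_2+L_2F.$$

Thus $D_tL_1+L_1F$ belongs to the ideal, and so equals $AL_1$ for a difference operator $A$. Then $D_tL_2+L_2F=AL_2$, which proves (4).

(a) We use the classical argument for an operator which is parallel with respect to a symmetric connection. By (11), the expression (6) equals

$$\sum_{l,m}\Big(C^n_{lm}R_{li}R_{mj}-R_{nm}C^m_{lj}R_{li}-R_{nm}C^m_{il}R_{lj}\Big)+\sum_m(R^2)_{nm}C^m_{ij}.$$

All sums are finite, since $C^n_{ij}=0$ unless $i,j\le n$. The expression is symmetric in $i,j$ because $C$ is.

(b) Let $g\in\mathcal W$ and $\nu=\max(0,\operatorname{ord}G)$. The derivation $\mathcal L_g$ commutes with $\mathcal L_f$ and raises orders by at most $\nu$. So it restricts to a continuous derivation of $\mathbb C((\Lambda_0^{-1}))$. Suppose the restriction is nonzero. By the chain rule there is an integer $\rho$ such that

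$$\operatorname{ord}\mathcal L_g\Lambda=\operatorname{ord}\Lambda+\rho$$

for every formal recursion operator $\Lambda$ of positive order.

Fix $\sigma$, and take $h\in\mathcal W$ of large order $N\ge\sigma$. By (8) for the commuting pair $g,h$, we have $\mathcal L_gh_*=D_hG$. Hence $\operatorname{ord}\mathcal L_g(h_*^k)\le kN+\nu-N$. By $(*)$, there is a formal recursion operator $\Lambda$ with $\operatorname{ord}(\Lambda-h_*^k)\le kN-\sigma$. These two estimates give $\rho\le\nu-\sigma$. Since $\sigma$ is arbitrary, this is impossible. So $\mathcal L_gR=0$.

(c) By (4), the operator $Q=L_2-\lambda L_1$ satisfies $D_tQ+QF=AQ$. This is the compatibility of (5).

Now let $\lambda$ act on $V$ through $R$ in place of $L$. Then $\psi=du_0$ is a nonzero solution of $L_2\psi=\lambda L_1\psi$. If a gauge transformation removed $\lambda$, the components of the transformed solution would span a nonzero finite dimensional $K$-subspace of $V$ stable under $T$. There is no such subspace, because $T$ raises the order of every nonzero row. ∎

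## 4. Examples

**Example 1.** The Volterra chain, with $f=u_0(u_1-u_{-1})$, has the known recursion operator [1, 6]

$$R=u_0T+u_0+u_1+u_0T^{-1}+f\,(T-1)^{-1}\frac1{u_0}.$$

Here $L_1=(T-1)f^{-1}$, and

$$L_2-\lambda L_1=(T-1)\frac1{u_1-u_{-1}}\Big(T+\frac{u_0+u_1-\lambda}{u_0}+T^{-1}\Big)+\frac1{u_0}.$$

After multiplication by $T$ on the left, this operator contains the powers $T^0,\dots,T^3$ and depends only on $u_0,\dots,u_3$. With $L=R$, it gives a relation of the form (15) with $r=3$. This agrees with the bound of Theorem 2 for $k=k'=1$.

**Example 2.** Consider the Narita–Itoh–Bogoyavlensky lattice

$$f=u_0(u_1+\dots+u_k-u_{-1}-\dots-u_{-k}),\qquad k\ge2.$$

It has symmetries of arbitrarily high order. Wang [7] constructed a rational recursion operator for it and observed that this particular operator is not weakly nonlocal. We show that *no recursion operator of positive order has the form (3) with coefficients in $K$.*

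For any lattice, the component $i=n+k$ of the equation $\mathcal L_fC=f''$ reads

$$C^n_{nj}-C^{n+k}_{n+k,j}=\frac{\partial_jF_{n,n+k}}{F_{n,n+k}}.$$

In our case $F_{n,n+k}=u_n$, and $C^n_{nj}=0$ for $n<j$. Hence $C^n_{nj}=-1/u_j$ if $n-j$ is a positive multiple of $k$, and $C^n_{nj}=0$ otherwise.

Let $R$ be a recursion operator of order $N>0$. By (11),

$$\partial_NR_{0j}=-R_{0N}C^N_{Nj}.$$

So for $j<0$ the derivative $\partial_NR_{0j}$ is nonzero exactly when $j\equiv N\pmod k$.

Suppose $R$ has the form (3). We may take the $h^{(\alpha)}$ linearly independent over $\mathbb C$. For $j\ll0$,

$$\partial_NR_{0j}=\sum_\alpha\partial_N(g^{(\alpha)})\,T^j(h^{(\alpha)}),$$

and the two groups of factors depend on disjoint sets of variables. Choose such a $j$ with $j\not\equiv N\pmod k$. The sum vanishes. Differentiating it in the variables of the $T^j(h^{(\alpha)})$ and applying Lemma 6, we get $\partial_Ng^{(\alpha)}=0$ for all $\alpha$. The sum then vanishes for all $j\ll0$, a contradiction.

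Thus the hypothesis (3) of [1] fails for these integrable lattices for every choice of autonomous seed symmetries, while Theorem 1 applies to them.

## Conclusions

For an autonomous scalar lattice, symmetries of arbitrarily high order imply the representation $R=L_1^{-1}L_2$, the equations (4) and the Lax pair (5). The recursion operator is Nijenhuis and is shared by all flows of a commuting hierarchy. Example 2 shows that the theorem would be false with "weakly nonlocal" in place of "rational".

Two questions are left open. The first is to bound the order of $R$ in terms of the order of the lattice. The second is whether $R$ can always be chosen to generate an infinite sequence of local symmetries.
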